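\documentclass[10pt,fleqn]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\cid}{\stackrel{d}{\longrightarrow}}
\newcommand{\cip}{\stackrel{p}{\longrightarrow}}
\newcommand{\tX}{\tilde{X}}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\var}{Var}

\begin{document}
\title{A short proof of the invariance principle for $U$-quantile processes under dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
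Vogel and Wendler showed that sequential $U$-quantiles of near epoch dependent data obey a functional central limit theorem. We give a short proof of their theorem. It rests on the fact that an increment of the empirical $U$-distribution function, multiplied by the number of pairs, is monotone in the sample size as well as in the argument. A first moment bound on a sparse grid therefore suffices to linearize the quantile. No law of the iterated logarithm and no fourth moment inequality is needed, and the only invariance principle quoted is a classical one for partial sums. The smoothness assumption is reduced to differentiability at the quantile. The same argument yields the consistency of the long-run variance estimator, again under weaker conditions.
\end{abstract}

\noindent keywords:
Bahadur representation, Hodges--Lehmann estimator, Long-run variance, Monotonicity, Near epoch dependence, Weak invariance principle.


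\section{Introduction}
\label{sec:intro}

Let $X_1,\ldots,X_n$ be observations from a stationary time series and $g$ a symmetric function of two variables. The sample $p$-quantile $\hat t_n$ of the numbers $g(X_i,X_j)$, $i<j$, is known as a $U$-quantile. Examples are the Hodges--Lehmann estimator \cite{HL}, where $g(x,y)=(x+y)/2$ and $p=1/2$, and the scale estimator $Q_n$ \cite{RC}, where $g(x,y)=|x-y|$ and $p=1/4$. To test whether the population value $t_0$ has changed during the observation period, one may use the statistic
\[
	\max_{2\le k\le n}\frac{k}{\sqrt n}\,|\hat t_k-\hat t_n|.
\]
Its limit distribution follows from the main theorem of Vogel and Wendler \cite[Theorem 2.3]{VW}, by which $[ns](\hat t_{[ns]}-t_0)/\sqrt n$ converges weakly to a Brownian motion.

The proof in \cite{VW} goes through an almost sure Bahadur representation with remainder $O(n^{-5/8})$. It draws on an invariance principle and a maximal inequality for $U$-statistics from Dehling, Vogel, Wendler and Wied \cite{DVWW}, the law of the iterated logarithm of Oodaira and Yoshihara \cite{OY}, Wendler's oscillation bound for empirical processes \cite{W11}, which is derived from fourth moment inequalities, and Vervaat's inversion theorem \cite{Vervaat}. We are not aware of a later proof that takes a different route.

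The purpose of this note is to prove the theorem without any of these results. Two observations make this possible. The first is that
\[
	\#\{\,i<j\le k:\ t_0<g(X_i,X_j)\le t_0+\tau\,\}
\]
is non-decreasing in both $k$ and $\tau$. To invert the empirical $U$-distribution function, we only need this count to be asymptotically equivalent to a constant times $k^2\tau$. That is a law of large numbers, and by monotonicity it can be checked on a sparse grid of pairs $(k,\tau)$. Since the error is relative, we need not know in advance how close $\hat t_k$ is to $t_0$. The second observation is that the data can be approximated by a mixing sequence with exactly the same marginal distribution. The degenerate part of the Hoeffding decomposition then stays degenerate, and one counting argument bounds it.

Section \ref{sec:limit} states the theorem, together with the companion result of \cite{VW} on variance estimation. Section \ref{sec:hl} records what the weaker assumptions give for the Hodges--Lehmann test, and Section \ref{sec:disc} compares the two proofs. The complete proof of the invariance principle is Appendix \ref{sec:appA}. The variance estimator is treated in Appendix \ref{sec:appB}.


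\section{Limit theorems for $U$-quantiles under dependence}
\label{sec:limit}

We work in the setting of \cite{VW}. The sequence $(X_i)_{i\in\Z}$ is real-valued and strictly stationary with marginal distribution $F$, the variables $X,Y$ are independent with distribution $F$, and $0<p<1$ is fixed.

\begin{definition}
Let $h:\R^3\to[0,\infty)$ be bounded and measurable, with $h(x,y,t)$ symmetric in $(x,y)$ and non-decreasing in $t$. Put
\[
	U_n(t)=\binom n2^{-1}\sum_{1\le i<j\le n}h(X_i,X_j,t),\qquad U(t)=Eh(X,Y,t).
\]
The empirical and the population $p$-$U$-quantile are
\[
	\hat t_n=\inf\{t:U_n(t)\ge p\},\qquad t_0=\inf\{t:U(t)\ge p\}.
\]
\end{definition}

The estimators of the introduction correspond to $h(x,y,t)=\ind{g(x,y)\le t}$. If $n<2$ or the infimum is not finite, we give $\hat t_n$ an arbitrary fixed real value. The proof shows that almost surely this concerns only finitely many $n$. With
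\begin{align*}
	h_1(x,t)&=Eh(x,Y,t)-U(t),\\
	h_2(x,y,t)&=h(x,y,t)-h_1(x,t)-h_1(y,t)-U(t),
\end{align*}
we have $Eh_1(X,t)=0$ and $Eh_2(x,Y,t)=0$ for every $x$. The Hoeffding decomposition \cite{Hoeffding} reads
\begin{equation}\label{eq:hoeffding}
	U_k(t)=U(t)+\frac2k\,S_k(t)+\binom k2^{-1}Q_k(t),
\end{equation}
where $S_k(t)=\sum_{i=1}^k h_1(X_i,t)$ and $Q_k(t)=\sum_{1\le i<j\le k}h_2(X_i,X_j,t)$.

The linearization of sample quantiles goes back to Bahadur \cite{Bahadur}, who already used monotonicity in $t$ to pass to a grid. Almost sure versions for $U$-quantiles of dependent data are due to Wendler \cite{W11,W12}. Ghosh \cite{Ghosh} saw that a version in probability needs only one derivative and a variance bound, and Sharipov and Wendler \cite{SW} extended this to quantiles of mixing data. Our proof is closest in spirit to these last two papers. Their representations concern one sample size at a time, whereas a functional limit theorem requires control of all $k\le n$ at once. We obtain this control by interpolating monotonically between sample sizes, as in Etemadi's proof of the strong law of large numbers \cite{Etemadi}.

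\begin{definition}
Let $((X_i,Z_i))_{i\in\Z}$ be stationary.
\begin{enumerate}
\item The absolute regularity coefficients of $(Z_i)$ are
\[
	\beta_k=E\sup\big\{|P(A\,|\,Z_k,Z_{k+1},\ldots)-P(A)|:A\in\sigma(\ldots,Z_{-1},Z_0)\big\}.
\]
\item The sequence $(X_i)$ is near epoch dependent in probability ($P$NED) on $(Z_i)$ if there are constants $a_l\to0$, measurable functions $f_l$ and a non-increasing function $\phi:(0,\infty)\to(0,\infty)$ with
\[
	P\big(|X_0-f_l(Z_{-l},\ldots,Z_l)|>\epsilon\big)\le a_l\phi(\epsilon),\qquad l\ge1,\ \epsilon>0.
\]
\end{enumerate}
\end{definition}

The first two assumptions are exactly those of \cite{VW}. The second is a variation condition in the sense of Denker and Keller \cite{DK}.

\begin{assumption}\label{ass:ned}
$(X_i)$ is $P$NED on $(Z_i)$, with $a_l\phi(l^{-6})=O(l^{-6})$ and $\sum_{k\ge1}k\beta_k<\infty$.
\end{assumption}

\begin{assumption}\label{ass:var}
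There is a constant $L$ such that, for all $t$ near $t_0$ and all $\epsilon>0$,
\[
	E\Big[\sup_{\|(x,y)-(X,Y)\|\le\epsilon}|h(x,y,t)-h(X,Y,t)|^2\Big]\le L\epsilon,
\]
where $\|\cdot\|$ is the Euclidean norm.
\end{assumption}

\begin{assumption}\label{ass:smooth}
$t_0$ is finite, and $U$ is differentiable at $t_0$ with $u=U'(t_0)>0$.
\end{assumption}

In particular $U(t_0)=p$. Assumption 3 of \cite{VW} asks in addition for differentiability near $t_0$ and for a Taylor remainder of order $o(|t-t_0|^{3/2})$. The following theorem thus contains Theorem 2.3 of \cite{VW}.

\begin{theorem}\label{theo:1}
Let Assumptions \ref{ass:ned}, \ref{ass:var} and \ref{ass:smooth} hold, and let $W$ be a standard Brownian motion. Then
\[
	\Big(\frac{[ns]}{\sqrt n}\big(\hat t_{[ns]}-t_0\big)\Big)_{s\in[0,1]}\ \cid\ \sigma_pW
\]
in $D[0,1]$, where
\[
	\sigma_p^2=\frac4{u^2}\sum_{r\in\Z}\cov\big(h_1(X_0,t_0),h_1(X_r,t_0)\big)\in[0,\infty).
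\]
\end{theorem}

For the estimation of $\sigma_p^2$, let $h(x,y,t)=\ind{g(x,y)\le t}$. The estimator of \cite{VW} is
\[
	\hat\sigma_{p,n}^2=\frac4{\hat u_n^2}\sum_{|r|<n}\kappa\Big(\frac{|r|}{b_n}\Big)\hat\rho(|r|),\qquad
	\hat\rho(r)=\frac1n\sum_{i=1}^{n-r}\hat\xi_i\hat\xi_{i+r},
\]
where
\begin{align*}
	\hat u_n&=\binom n2^{-1}\sum_{1\le i<j\le n}\frac1{d_n}K\Big(\frac{g(X_i,X_j)-\hat t_n}{d_n}\Big),\\
	\hat\xi_i&=\frac1n\sum_{j=1}^nh(X_i,X_j,\hat t_n)-\frac1{n^2}\sum_{j,j'=1}^nh(X_j,X_{j'},\hat t_n).
\end{align*}

\begin{assumption}\label{ass:density}
$K$ is continuous and of bounded variation, vanishes outside a bounded set and has integral $1$. Further, $d_n\to0$ and $nd_n^2\to\infty$.
\end{assumption}

\begin{assumption}\label{ass:hac}
$\kappa:[0,\infty)\to[-1,1]$ is continuous at $0$ with $\kappa(0)=1$, and $|\kappa|$ has a non-increasing integrable majorant. Further, $b_n\to\infty$ and $b_n/\sqrt n\to0$.
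\end{assumption}

\begin{theorem}\label{theo:2}
If $h(x,y,t)=\ind{g(x,y)\le t}$ and Assumptions \ref{ass:ned} to \ref{ass:hac} hold, then $\hat\sigma^2_{p,n}\cip\sigma_p^2$.
\end{theorem}

Theorem 2.4 of \cite{VW} also requires $nd_n^{8/3}\to\infty$, a symmetric Lipschitz kernel $K$, further regularity of $\kappa$, and a variation condition on $g$. The necessary normalization $\kappa(0)=1$ is mentioned there in Section 4. Slutsky's lemma and the continuous mapping theorem now give the studentized statements.

\begin{corollary}\label{cor:1}
In the situation of Theorem \ref{theo:2}, suppose that $\sigma_p>0$. Then
\begin{enumerate}[(A)]
\item $\displaystyle\Big(\frac{[ns]}{\sqrt n\,\hat\sigma_{p,n}}(\hat t_{[ns]}-t_0)\Big)_{s\in[0,1]}\cid W$ in $D[0,1]$, and
\item $\displaystyle\max_{2\le k\le n}\frac{k}{\sqrt n\,\hat\sigma_{p,n}}|\hat t_k-\hat t_n|\cid\sup_{0\le s\le1}|W(s)-sW(1)|$.
\end{enumerate}
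\end{corollary}


\section{Detection of changes in the central location}
\label{sec:hl}

For $g(x,y)=(x+y)/2$ and $p=1/2$, Corollary \ref{cor:1}\,(B) gives the critical values of the Hodges--Lehmann change-point test. Remark 3.2 of \cite{VW} verifies the assumptions for c\`adl\`ag densities with bounded difference quotients. Square integrability is now enough.

\begin{corollary}
Let $h(x,y,t)=\ind{(x+y)/2\le t}$, and let $F$ have a square integrable density $f$ with $\int f(x)f(2t_0-x)\,dx>0$. Then Assumptions \ref{ass:var} and \ref{ass:smooth} hold.
\end{corollary}

\begin{proof}
The density $2\int f(x)f(2t-x)\,dx$ of $(X+Y)/2$ is continuous and at most $2\int f^2$. This gives Assumption \ref{ass:smooth}. The supremum in Assumption \ref{ass:var} vanishes unless $|(X+Y)/2-t|\le\epsilon$, so $L=4\int f^2$ will do.
\end{proof}


\section{Summary and discussion}
\label{sec:disc}

The proof of Theorem \ref{theo:1} consists of one approximation lemma, a moment bound for each of the two random terms in \eqref{eq:hoeffding}, and a monotonicity argument. The last of these, Proposition \ref{pro:local}, does the work for which \cite{VW} uses the oscillation bound, the law of the iterated logarithm and Vervaat's theorem. It also gives the consistency of $\hat u_n$ after one integration by parts. Lemmas \ref{lem:approx} and \ref{lem:deg} take the place of the $U$-statistic theory of \cite{DVWW}.

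What we give up is the rate $n^{-5/8}$ for the Bahadur remainder, which is not part of either theorem. On the other hand, the oscillation bound \cite[Theorem 1]{W11} is stated for $\beta_k=O(k^{-\beta})$ with $\beta>3$, which is more than Assumption \ref{ass:ned} provides. The proof below works under Assumption \ref{ass:ned} as it stands.


\appendix

\section{Proof of Theorem \ref{theo:1}}
\label{sec:appA}

Fix an interval $I$ around $t_0$ on which Assumption \ref{ass:var} holds and $|U(t)-p|\le2u|t-t_0|$. Constants $C$ depend neither on $t\in I$ nor on any index. We write $\|\cdot\|_2$ for the $L_2$-norm and put $\xi_i=h_1(X_i,t_0)$ and $S_k=S_k(t_0)$. Since $\beta_k$ is non-increasing, Assumption \ref{ass:ned} gives $\beta_k\le Ck^{-2}$.

Let $(V_i)_{i\in\Z}$ be i.i.d.\ uniform on $(0,1)$ and independent of $((X_i,Z_i))_{i\in\Z}$. The sequence $((Z_i,V_i))$ has the same coefficients $\beta_k$ as $(Z_i)$, because the $V_i$ can be integrated out. In particular it is ergodic. Let $\F_i=\sigma((Z_j,V_j):j\le i)$.

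We use two standard facts. The first is the description of $\beta_k$ as a total variation distance \cite[Lemma 1]{Yoshihara}. Let $A$ be an $\F_i$-measurable random vector, $B$ a random vector determined by $(Z_j,V_j)_{j\ge i+k}$, and $A'$ a copy of $A$ independent of $B$. Then, for bounded measurable $H$,
\begin{equation}\label{eq:beta}
	|EH(A,B)-EH(A',B)|\le2\beta_k\sup|H|.
\end{equation}
The second is Hannan's invariance principle for partial sums \cite{Hannan}, in the non-adapted form of Dedecker, Merlev\`ede and Voln\'y \cite{DMV}.

\begin{proposition}\label{pro:hannan}
Let $(\F_i)$ be the filtration generated by a stationary ergodic sequence, let $\eta_0$ be a square integrable function of that sequence, and let $\eta_i$ be its shifts. Put $\pi_i=E(\eta_0|\F_i)-E(\eta_0|\F_{i-1})$. If $\eta_0=\sum_{i\in\Z}\pi_i$ in $L_2$ and $\sum_{i\in\Z}\|\pi_i\|_2<\infty$, then $n^{-1/2}\sum_{i=1}^{[ns]}\eta_i\cid\sigma W$ in $D[0,1]$, where $\sigma^2=\sum_{r\in\Z}\cov(\eta_0,\eta_r)\in[0,\infty)$.
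\end{proposition}

We begin with the approximation. Its construction is the usual resampling from a conditional distribution. Couplings that preserve the marginal law were used for near epoch dependent data by Borovkova, Burton and Dehling \cite{BBD}. Given $l\ge1$, put $\gamma_m=1$ for $0\le m\le2l$ and $\gamma_m=\beta_{m-2l}$ for $m>2l$. Then
\begin{equation}\label{eq:gamma}
	\sum_{m\ge0}\gamma_m\le Cl,\qquad\sum_{m\ge0}(m+1)\gamma_m\le Cl^2.
\end{equation}

\begin{lemma}\label{lem:approx}
For each $l\ge1$ there are random variables $\tX_i$ with distribution $F$ such that $\tX_i$ is a function of $V_i,Z_{i-l},\ldots,Z_{i+l}$ and, for all $t\in I$ and $i,j\in\Z$,
\begin{enumerate}[(A)]
\item $\|h_1(X_i,t)-h_1(\tX_i,t)\|_2\le Cl^{-3}$,
\item $E|h_2(X_i,X_j,t)-h_2(\tX_i,\tX_j,t)|\le C(l^{-3}+\gamma_{|i-j|})$.
\end{enumerate}
Moreover, \eqref{eq:beta} holds with $\gamma_m$ in place of $\beta_k$ if $A$ and $B$ consist of variables $\tX_j$ with $j\le i$ and $j\ge i+m$, respectively.
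\end{lemma}

\begin{proof}
Let $X_i^l=f_l(Z_{i-l},\ldots,Z_{i+l})$, let $q(x,\cdot)$ be the quantile function of the conditional law of $X_0$ given $X_0^l=x$, and set $\tX_i=q(X_i^l,V_i)$. The last assertion of the lemma is immediate from \eqref{eq:beta}. The pairs $(X_i^l,\tX_i)$ and $(X_i^l,X_i)$ have the same law. Hence $\tX_i\sim F$, and by Assumption \ref{ass:ned}
\[
	P(|X_i-\tX_i|>2l^{-6})\le2P(|X_0-X_0^l|>l^{-6})\le Cl^{-6}.
\]
Let $w(X,Y)$ be the supremum of $|h(x,y,t)-h(X,Y,t)|$ in Assumption \ref{ass:var} for $\epsilon=3l^{-6}$, or its measurable cover. Then $w$ is bounded and $Ew^2(X,Y)\le Cl^{-6}$. Taking $Y$ independent of everything else, we get from Jensen's inequality
\begin{align*}
	\|h_1(X_i,t)-h_1(\tX_i,t)\|_2^2&\le E|h(X_i,Y,t)-h(\tX_i,Y,t)|^2\\
	&\le Ew^2(\tX_i,Y)+Cl^{-6}\le Cl^{-6},
\end{align*}
which is (A). Similarly,
\begin{align*}
	E|h(X_i,X_j,t)-h(\tX_i,\tX_j,t)|&\le Ew(\tX_i,\tX_j)+Cl^{-6}\\
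	&\le Ew(X,Y)+C\gamma_{|i-j|}+Cl^{-6}.
\end{align*}
Since $Ew(X,Y)\le Cl^{-3}$, this and (A) give (B).
\end{proof}

The next two lemmas deal with the linear and the degenerate term of \eqref{eq:hoeffding}.

\begin{lemma}\label{lem:lin}
\begin{enumerate}[(A)]
\item $\|S_k(t)-S_k\|_2\le Ck^{1/2}|t-t_0|^{1/4}$ for $t\in I$.
\item $2S_{[ns]}/(u\sqrt n)\cid\sigma_pW$ in $D[0,1]$, and $S_k/k\to0$ almost surely.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m\ge3$ and $l=[m/3]$. Replacing $X_0,X_m$ by $\tX_0,\tX_m$ and using \eqref{eq:beta}, we find for $t,t'\in I$
\begin{equation}\label{eq:cov}
	|\cov(h_1(X_0,t),h_1(X_m,t'))|\le C(l^{-3}+\beta_l)\le C(1+m)^{-2}.
\end{equation}
The final bound is trivial for $m<3$.

(A) Put $\psi=h_1(\cdot,t)-h_1(\cdot,t_0)$. As $h$ is monotone in $t$, we have $E|\psi(X_0)|\le2|U(t)-p|\le C|t-t_0|$. Since $\psi$ is bounded and centered, \eqref{eq:cov} yields
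\[
	\|S_k(t)-S_k\|_2^2\le Ck\sum_{m\ge0}\min\{|t-t_0|,(1+m)^{-2}\}\le Ck|t-t_0|^{1/2}.
\]

(B) With $m$ and $l$ as above, replacing $X_0$ by $\tX_0$ gives
\begin{align*}
	\|\xi_0-E(\xi_0|\F_m)\|_2^2&\le Cl^{-6}\le Cm^{-2},\\
	\|E(\xi_0|\F_{-m})\|_2^2&=\cov(E(\xi_0|\F_{-m}),\xi_0)\le C(l^{-3}+\beta_l)\le Cm^{-2}.
\end{align*}
So the orthogonal variables $\pi_i=E(\xi_0|\F_i)-E(\xi_0|\F_{i-1})$ sum to $\xi_0$, and $\sum_{|i|>m}\|\pi_i\|_2^2\le Cm^{-2}$. By the Cauchy--Schwarz inequality, $\sum_{m<|i|\le2m}\|\pi_i\|_2\le Cm^{-1/2}$, which is summable over $m=2^j$. Now apply Proposition \ref{pro:hannan} and the ergodic theorem.
\end{proof}

\begin{lemma}\label{lem:deg}
For $t\in I$, we have $E\max_{k\le n}|Q_k(t)|\le Cn^{16/11}$. In particular, $Q_k(t_0)=o(k^{3/2})$ almost surely.
\end{lemma}

\begin{proof}
Let $\tilde Q_k$ be $Q_k(t)$ computed from the $\tX_i$. By Lemma \ref{lem:approx}\,(B) and \eqref{eq:gamma},
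\[
	E\max_{k\le n}|Q_k(t)-\tilde Q_k|\le C(n^2l^{-3}+nl).
\]
We bound $E\tilde Q_k^2$ by the counting argument of Yoshihara \cite{Yoshihara}. Consider a term $E[h_2(\tX_i,\tX_j,t)h_2(\tX_{i'},\tX_{j'},t)]$. Order its indices as $i_1\le i_2\le i_3\le i_4$ and put $m=\max\{i_2-i_1,i_4-i_3\}$. If $m>0$, one of $i_1,i_4$ occurs only once and has distance at least $m$ from the other indices. Replacing the corresponding variable by an independent copy makes the expectation zero, because that copy has distribution $F$. So the term is at most $C\gamma_m$ in absolute value, and this also holds for $m=0$. At most $Ck^2(m+1)$ terms have a given $m$. Hence $E\tilde Q_k^2\le Ck^2l^2$ by \eqref{eq:gamma}.

For $k<n$ we have $|\tilde Q_{k+1}-\tilde Q_k|\le Cn$. Thus, for any integer $b\ge1$,
\[
	E\max_{k\le n}|\tilde Q_k|\le Cnb+\Big(\sum_{1\le j\le n/b}E\tilde Q_{jb}^2\Big)^{1/2}\le C\big(nb+(n/b)^{1/2}nl\big).
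\]
The choice $l=\lceil n^{2/11}\rceil$, $b=\lceil n^{5/11}\rceil$ proves the first claim. Since $16/11<3/2$, the series $\sum_j2^{-3j/2}\max_{k\le2^j}|Q_k(t_0)|$ has finite expectation, and the second claim follows.
\end{proof}

We come to the main step.

\begin{proposition}\label{pro:local}
With probability one,
\[
	U_k(t_0+\tau)-U_k(t_0)=u\tau+o\big(|\tau|+k^{-1/2}\big)
\]
as $k\to\infty$ and $\tau\to0$ jointly.
\end{proposition}

\begin{proof}
We treat $\tau\ge0$. The case $\tau\le0$ is the same with the signs reversed. The sum
\[
	G_k(\tau)=\sum_{1\le i<j\le k}\big\{h(X_i,X_j,t_0+\tau)-h(X_i,X_j,t_0)\big\}
\]
equals $\binom k2\{U_k(t_0+\tau)-U_k(t_0)\}$. Its terms are nonnegative and non-decreasing in $\tau$, so $G_k(\tau)$ is non-decreasing in both $k$ and $\tau$.

\emph{Convergence on a grid.} For $\tau>0$ with $t_0+\tau\in I$, let
\[
	\Delta_k(\tau)=\tau^{-1}\big|U_k(t_0+\tau)-U_k(t_0)-\{U(t_0+\tau)-p\}\big|.
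\]
By \eqref{eq:hoeffding} and Lemmas \ref{lem:lin}\,(A) and \ref{lem:deg},
\[
	E\Delta_k(\tau)\le C\big(k^{-1/2}\tau^{-3/4}+k^{-6/11}\tau^{-1}\big).
\]
Put $n_j=[e^{\sqrt j}]$ and $\delta_j=n_j^{-1/2}/j$. Then $\delta_j$ decreases to $0$, and both $n_{j+1}/n_j$ and $\delta_{j+1}/\delta_j$ tend to $1$. Choose $m_0$ with $t_0+\delta_{m_0}\in I$. For $m_0\le m\le j$ we have $\delta_m\ge\delta_j$ and therefore $E\Delta_{n_j}(\delta_m)\le Cjn_j^{-1/22}$. It follows that
\[
	E\sum_{m_0\le m\le j}\Delta_{n_j}(\delta_m)\le C\sum_{j\ge1}j^2n_j^{-1/22}<\infty,
\]
where the first sum runs over both $m$ and $j$. That sum is thus finite almost surely, and we argue on this event. By Assumption \ref{ass:smooth},
\begin{equation}\label{eq:grid}
	G_{n_j}(\delta_m)\sim\binom{n_j}2u\,\delta_m\qquad\text{as $m\to\infty$, uniformly in $j\ge m$.}
\end{equation}

\emph{Interpolation.} Let $k\to\infty$ and $\tau\to0$, and define $j$ by $n_j\le k<n_{j+1}$. If $\tau>\delta_j$, choose $m<j$ with $\delta_{m+1}<\tau\le\delta_m$. Then $m\to\infty$ and
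\[
	G_{n_j}(\delta_{m+1})\le G_k(\tau)\le G_{n_{j+1}}(\delta_m).
\]
By \eqref{eq:grid}, both bounds are asymptotically equivalent to $\binom k2u\tau$. If $\tau\le\delta_j$, then
\[
	0\le G_k(\tau)\le G_{n_{j+1}}(\delta_j)\sim\binom k2u\,\delta_j.
\]
As $\delta_j=o(k^{-1/2})$, both $U_k(t_0+\tau)-U_k(t_0)$ and $u\tau$ are $o(k^{-1/2})$ in this case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:1}]
Put $\lambda_k=(p-U_k(t_0))/u$ and $r_k=|\lambda_k|+k^{-1/2}$. By \eqref{eq:hoeffding} and Lemmas \ref{lem:lin}\,(B) and \ref{lem:deg}, almost surely
\[
	k\lambda_k=-\frac2uS_k+o(\sqrt k)\qquad\text{and}\qquad r_k\to0.
\]
Fix an outcome for which this and Proposition \ref{pro:local} hold. For every $\epsilon>0$,
\[
	U_k(t_0+\lambda_k\pm\epsilon r_k)=p\pm u\epsilon r_k+o(r_k).
\]
For large $k$, one of these two values is above $p$ and the other below. Since $U_k$ is non-decreasing, $|\hat t_k-t_0-\lambda_k|\le\epsilon r_k$. Hence, almost surely,
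\[
	R_k:=k(\hat t_k-t_0)+\frac2uS_k=o\big(|S_k|+\sqrt k\big).
\]
The sequence $M_n=\max_{k\le n}|S_k|+\sqrt n$ increases to infinity, so $\max_{k\le n}|R_k|/M_n\to0$ almost surely. By Lemma \ref{lem:lin}\,(B), $M_n/\sqrt n$ is bounded in probability, and therefore $\max_{k\le n}|R_k|/\sqrt n\cip0$. The theorem follows from Lemma \ref{lem:lin}\,(B), Slutsky's lemma and the symmetry of $W$.
\end{proof}


\section{Proof of Theorem \ref{theo:2}}
\label{sec:appB}

By Theorem \ref{theo:1} and its proof, $\hat t_n-t_0=O_P(n^{-1/2})$ and $\hat t_n\to t_0$ almost surely. As in \cite{VW}, we treat the density estimator and the autocovariances separately.

\begin{lemma}\label{lem:density}
$\hat u_n\cip u$.
\end{lemma}

\begin{proof}
We have $K(z)=-\int\ind{z\le y}\,dK(y)$ and $\int dK=0$. Therefore
\[
	\hat u_n=-\frac1{d_n}\int\big\{U_n(\hat t_n+d_ny)-U_n(t_0)\big\}\,dK(y).
\]
By Proposition \ref{pro:local} and $n^{-1/2}=o(d_n)$, the integrand is $ud_ny+o_P(d_n)$, uniformly on the support of $K$. So $\hat u_n\cip-u\int y\,dK(y)=u$.
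\end{proof}

\begin{lemma}\label{lem:xi}
$n^{-1}\sum_{i=1}^n|\hat\xi_i-\xi_i|=O_P(n^{-1/2})$.
\end{lemma}

\begin{proof}
Put
\[
	A_i=\frac1n\sum_{j=1}^n\big\{h(X_i,X_j,\hat t_n)-h(X_i,X_j,t_0)\big\},\qquad
	B_i=\frac1n\sum_{j=1}^nh_2(X_i,X_j,t_0).
\]
With bars denoting averages over $i\le n$, the definition of $h_2$ gives $\hat\xi_i-\xi_i=A_i-\bar A+B_i-\bar B-\bar\xi$. Here $\bar\xi=O_P(n^{-1/2})$ by Lemma \ref{lem:lin}\,(B). All $A_i$ have the same sign, so Proposition \ref{pro:local} yields
\[
	\frac1n\sum_{i=1}^n|A_i|\le|U_n(\hat t_n)-U_n(t_0)|+\frac1n=O_P(n^{-1/2}).
\]
It remains to show that $EB_i^2\le C/n$. Consider $E[h_2(X_i,X_j,t_0)h_2(X_i,X_{j'},t_0)]$, and let $m$ be the smallest distance between two of $i,j,j'$. For $m\ge3$, pass to the variables of Lemma \ref{lem:approx} with $l=[m/3]$, at a cost of $C(l^{-3}+\beta_l)$. One of $j,j'$ is the smallest or the largest of the three indices. Replacing its variable by an independent copy costs $C\beta_l$ and makes the expectation zero. So the term is at most $C(1+m)^{-2}$ in absolute value, for every $m\ge0$. For given $i$ and $m$ there are at most $6n$ pairs $(j,j')$, and the bound follows.
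\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:2}]
Let $\rho(r)=\cov(\xi_0,\xi_r)$ and $\tilde\rho(r)=n^{-1}\sum_{i=1}^{n-r}\xi_i\xi_{i+r}$. Since $\xi_i$ and $\hat\xi_i$ are bounded, Lemma \ref{lem:xi} gives $\max_{0\le r<n}|\hat\rho(r)-\tilde\rho(r)|=O_P(n^{-1/2})$.

The proof of \eqref{eq:cov} also applies to two products of at most three factors $\xi_i$, if all indices in the second exceed all indices in the first by at least $m$. For $s\ge r\ge0$ this gives $|\cov(\xi_0\xi_r,\xi_s\xi_{s+r})|\le C(1+s-r)^{-2}$. For $0\le s<r$ it gives
\[
	|\cov(\xi_0\xi_r,\xi_s\xi_{s+r})|\le|\cov(\xi_0,\xi_s\xi_r\xi_{s+r})|+\rho(r)^2\le C(1+s)^{-2}.
\]
Hence $\var\tilde\rho(r)\le C/n$ uniformly in $r$. By Assumption \ref{ass:hac}, $\sum_r|\kappa(|r|/b_n)|\le Cb_n$, and so
\[
	\sum_{|r|<n}\kappa\Big(\frac{|r|}{b_n}\Big)\hat\rho(|r|)
	=\sum_{|r|<n}\kappa\Big(\frac{|r|}{b_n}\Big)\Big(1-\frac{|r|}n\Big)\rho(r)+O_P\Big(\frac{b_n}{\sqrt n}\Big).
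\]
By \eqref{eq:cov} and dominated convergence, the right-hand side tends to $\sum_{r\in\Z}\rho(r)$ in probability. Together with Lemma \ref{lem:density}, this proves the theorem.
\end{proof}


\end{document}
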